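\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\gen}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\begin{abstract}
Let $F$ be a free algebra of infinite rank $\kappa$ in an arbitrary variety. We show that if $|F| = \kappa$, then $Aut(F)$ is a product of five conjugates of the symmetric group of a basis. We deduce, for every variety and every $\kappa$, that $Aut(F)$ has the small index property and the Bergman property, is perfect, and is the normal closure of an involution. We also show that if $|F| = \kappa$, then the kernel of the action of $Aut(F)$ on a fully invariant quotient of $F$ is the normal closure of one element. This removes the hypotheses on the variety and on the rank from the small index theorem of Bryant and Evans, and answers Problems 16.89--16.92 of the Kourovka Notebook, the first of which is due to Bergman.
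\end{abstract}

\title{The Automorphism Group of a Free Algebra of Infinite Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $\mathcal{V}$ be a variety of algebras with finitary operations, in a signature of any size, containing an algebra with more than one element. Let $F$ be the free algebra of $\mathcal{V}$ with a basis $X$ of infinite cardinality $\kappa$. Three features of $F$ matter to us:
\begin{enumerate}[(A)]
\item each element of $F$ depends on finitely many elements of a given basis;
\item for each basis $Y$, the group $Sym(Y)$ lifts canonically to a subgroup of $Aut(F)$;
\item free algebras amalgamate canonically over a common part of their bases.
\end{enumerate}
The groups $Aut(F)$ include the automorphism groups of relatively free groups, of polynomial rings and of free Lie algebras, the group $GL(\kappa, R)$ for any non-zero ring $R$, and the homeomorphism group of $2^\kappa$. It is a long-standing problem to decide which of them share the structure theory of $Sym(X)$, see \cite{bergman, bryant_evans, tolstykh_bergman, tolstykh_sip}. For the properties below, we show that they all do.

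\begin{theorem}\label{five}
If $|F| = \kappa$, then $F$ has a basis $X'$ such that
$$Aut(F) = Sym(X) \, Sym(X') \, Sym(X) \, Sym(X') \, Sym(X).$$
In general, any $\kappa$ elements of $Aut(F)$ lie in a single product of this form.
\end{theorem}

\begin{theorem}\label{sip}
Every subgroup of $Aut(F)$ of index at most $\kappa$ contains the pointwise stabilizer of a subset of $X$ of size less than $\kappa$. If $\kappa = \aleph_0$, then this holds for all subgroups of index less than $2^{\aleph_0}$, and every homomorphism from $Aut(F)$ to a separable topological group is continuous for the topology of pointwise convergence.
\end{theorem}

\begin{theorem}\label{bergman_th}
$Aut(F)$ has the Bergman property (i.e.\ for every generating set $U = U^{-1}$ containing $1$ there is $n < \omega$ with $U^n = Aut(F)$), and it is not the union of a chain of at most $\kappa$ proper subgroups.
\end{theorem}

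\begin{theorem}\label{perfect}
Every element of $Aut(F)$ is a product of three commutators, and $Aut(F)$ is the normal closure of an involution.
\end{theorem}

\begin{theorem}\label{kernel}
Suppose that $|F| = \kappa$, and let $\theta$ be a fully invariant congruence on $F$ with $|F/\theta| > 1$. Then the kernel of $Aut(F) \rightarrow Aut(F/\theta)$ contains an element $g$ such that every element of the kernel is a product of four conjugates of $g^{\pm 1}$.
\end{theorem}

Bryant and Evans \cite{bryant_evans} proved the small index property for relatively free groups of countable rank with the \emph{basis cofinality property}, which says that the automorphisms moving finitely many elements of $X$ are dense. This covers absolutely free groups, and further varieties were treated by Bryant and Roman'kov \cite{br_algebras, br_groups}. Vector spaces of countable dimension and the countable free Boolean algebra had been handled by Evans \cite{evans} and Truss \cite{truss}. Tolstykh proved the small index property and the Bergman property for free nilpotent groups of any infinite rank, and the Bergman property for the free group of countable rank \cite{tolstykh_bergman, tolstykh_sip}. To our knowledge, both properties were open for arbitrary relatively free groups of countable rank, and for absolutely free groups of uncountable rank.

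For an absolutely free group $F$ of infinite rank, Theorems \ref{bergman_th}--\ref{kernel} give positive answers to four problems in \cite{kourovka}: $Aut(F)$ has the Bergman property (16.89, a question of Bergman); it is the normal closure of an involution (16.90); its subgroup of IA-automorphisms is the normal closure of one element (16.91); and it is perfect (16.92).

There is a parallel with the treatment of Hall's universal group by Paolini and Shelah \cite{hall_paper}. They lift the automorphism groups of suitable subgroups, and with them $Sym(\omega)$, homomorphically into the automorphism group of Hall's group, and they obtain the small index property from canonical amalgamation. By (B) and (C), both tools are available for $F$. Their route goes through ample generics \cite{hhls, kechris}, and so it also needs an extension property for partial automorphisms. For free algebras that is the role of the basis cofinality property, which we cannot assume. Instead, amalgamation shows that two lifted symmetric groups, in a suitable relative position, generate $Aut(F)$ in a bounded number of steps. Comparison with the symmetric group of a basis is an established method in particular varieties (see e.g.\ \cite{thomas, tolstykh_bergman}). The device of keeping two conditions independent over a third one throughout a back-and-forth construction comes from Tent and Ziegler \cite{tent_ziegler}.

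\section{$Aut(F)$ is a Product of Five Symmetric Groups}

This section is devoted to Theorem \ref{five} and to a refinement of it for stabilizers.

\smallskip

Let $G = Aut(F)$ and $\Sigma = Sym(X) \leq G$. A set is \emph{small} if it has size less than $\kappa$. For $K \leq G$ and $S \subseteq F$, the pointwise stabilizer of $S$ in $K$ is $K_{(S)}$. We write $\gen{Y, Z}$ for the (possibly empty) subalgebra generated by $Y \cup Z$, and $Y \sqcup Z$ for a union which is asserted to be disjoint. A \emph{finite extension} of a set is a superset with finitely many new elements. A \emph{basis} of an algebra in $\mathcal{V}$ is a set which generates it freely. The following is standard.

\begin{fact}\label{free_fact} Let $Y$ be a basis of $E \in \mathcal{V}$.
\begin{enumerate}[(1)]
\item Every $Z \subseteq Y$ is a basis of $\gen{Z}$, and $Y \cap \gen{Z} = Z$.
\item If $Z \subseteq Y$ and $Z'$ is a basis of $\gen{Z}$, then $Z' \sqcup (Y - Z)$ is a basis of $E$.
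\item If each member of a chain of subsets of $E$ is a basis of the subalgebra it generates, then so is the union of the chain.
\item Every finite subset of $E$ lies in $\gen{Z}$ for a finite $Z \subseteq Y$. If $Y$ is infinite, then all bases of $E$ have size $|Y|$.
\end{enumerate}
\end{fact}

Fix a fully invariant congruence $\theta$ on $F$, and write $\overline{Y}$ for the image of $Y \subseteq F$ in $F/\theta$. If $|F/\theta| > 1$, then each basis of $F$ is mapped bijectively onto a basis of the relatively free algebra $F/\theta$. This case is needed only for Theorem \ref{kernel}. For the other theorems we take $\theta = F \times F$, and then, in the next definition, all bases are admissible and $\Gamma = G$.

\begin{definition}
\begin{enumerate}[(1)]
\item A basis $Y$ of $F$ is \emph{admissible} if $\overline{Y} = \overline{X}$. We let $\Gamma$ be the group of those $g \in G$ for which $g(X)$ is admissible.
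\item A \emph{partial basis} is a small subset of an admissible basis.
\item If $Y$ is a subset of an admissible basis, then a \emph{substitute} for $Y$ is a basis $Y'$ of $\gen{Y}$ with $\overline{Y'} = \overline{Y}$.
\end{enumerate}
\end{definition}

Every bijection between admissible bases extends to an element of $\Gamma$, and hence so does every bijection between partial bases. By Fact \ref{free_fact}(2), replacing part of an admissible basis by a substitute gives an admissible basis. We will use these two remarks without further mention.

The next lemma takes the place of the basis cofinality property.

\begin{lemma}\label{exchange} Let $B$ be an admissible basis and $A$ a partial basis.
\begin{enumerate}[(1)]
\item If $Y \subseteq B$, $|Y| = \kappa$ and $A \subseteq \gen{Y}$, then $Y$ has a substitute containing $A$.
\item If $N \subseteq B$ is small and $A \subseteq \gen{B - N}$, then $A \sqcup N$ is a partial basis.
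\end{enumerate}
\end{lemma}

\begin{proof} (1) Take a small $S \subseteq Y$ with $A \subseteq \gen{S}$, and a bijection $B \rightarrow Y$ which is the identity on $S$. It extends to an isomorphism $j: F \rightarrow \gen{Y}$, and $j$ fixes $A$ pointwise. Let $B'$ be an admissible basis containing $A$. Then $j(B')$ is a basis of $\gen{Y}$ containing $A$. Since $j$ is an endomorphism of $F$, it respects $\theta$. So $\overline{B'} = \overline{B}$ gives $\overline{j(B')} = \overline{j(B)} = \overline{Y}$.

\smallskip

\noindent (2) Apply (1) to $Y = B - N$.
\end{proof}

We now construct the second basis.

\begin{lemma}\label{rich} Suppose that $|F| = \kappa$. There is an admissible basis $X'$ with the following property: whenever $U$ and $V$ are finite, and $P \sqcup U$ and $P \sqcup V$ are partial bases, there is $f \in \Gamma_{(P)}$ with $f(U) \subseteq X$ and $f(V) \subseteq X'$.
\end{lemma}

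\begin{proof} Call a triple $(Q, Z, V)$ of finite sets a \emph{pattern} if $Q \sqcup Z \subseteq X$, $V \subseteq \gen{Q, Z}$, and $Q \sqcup V$ is a partial basis. As $|F| = \kappa$, we can list the patterns as $(Q_\xi, Z_\xi, V_\xi)$, $\xi < \kappa$, with each of them occurring $\kappa$ times. Partition $X$ into sets $L_\xi$, $\xi < \kappa$, of size $\kappa$, and let $X_\xi = \bigcup_{\eta < \xi} L_\eta$.

If $Q_\xi \not\subseteq X_\xi$, let $L'_\xi = L_\xi$. Otherwise choose $s_\xi \in \Sigma_{(Q_\xi)}$ with $s_\xi(Z_\xi) \subseteq L_\xi$. The partial basis $Q_\xi \sqcup s_\xi(V_\xi)$ lies in $\gen{Q_\xi, L_\xi}$. So by Lemma \ref{exchange}(1) the set $Q_\xi \sqcup L_\xi$ has a substitute $Q_\xi \sqcup L'_\xi$ with $s_\xi(V_\xi) \subseteq L'_\xi$. By induction on $\xi \leq \kappa$, using Fact \ref{free_fact}(2) and (3), $\bigcup_{\eta < \xi} L'_\eta$ is a substitute for $X_\xi$. Thus $X' = \bigcup_{\xi < \kappa} L'_\xi$ is an admissible basis.

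Let $P, U, V$ be as in the statement. We are free to move $U$ and $V$ together by an element of $\Gamma_{(P)}$. We first reduce to the case $P \subseteq X$. Take a small $S \subseteq X$ with $P \subseteq \gen{S}$, and an admissible basis $P \sqcup J \sqcup J'$ with $J$ small and $S \subseteq \gen{P, J}$. After applying a permutation of $J \sqcup J'$ we have $U \cup V \subseteq \gen{P, J'}$. By Lemma \ref{exchange}(1), $P \sqcup J'$ has a substitute containing $P \sqcup U$. Hence $P \sqcup J \sqcup U$ is a partial basis, and so is $S \sqcup U$, by Lemma \ref{exchange}(2). In the same way $S \sqcup V$ is a partial basis. Since $\Gamma_{(S)} \leq \Gamma_{(P)}$, we may replace $P$ by $S$.

So assume $P \subseteq X$. After applying an element of $\Gamma_{(P)}$ we have $U \subseteq X$ as well. Take finite sets $Q \subseteq P$ and $Z \subseteq X - P$ with $U \subseteq Z$ and $V \subseteq \gen{Q, Z}$. Then $(Q, Z, V)$ is a pattern. It has $\kappa$ indices, so it has an index $\xi$ with $Q \subseteq X_\xi$ and $L_\xi \cap P = \emptyset$. Let $f \in \Sigma_{(P)}$ agree with $s_\xi$ on $Z$. Then $f(U) \subseteq X$ and $f(V) = s_\xi(V) \subseteq X'$.
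\end{proof}

Until the end of the proof of Proposition \ref{main_prop} we assume that $|F| = \kappa$, we fix $X'$ as in Lemma \ref{rich}, and we let $\Sigma' = Sym(X')$. We also let:
$$B_0 = B_2 = B_4 = X \quad \text{and} \quad B_1 = B_3 = X'.$$
To factor $\alpha \in \Gamma$ we look for automorphisms $\psi_0 = 1, \psi_1, \ldots, \psi_4, \psi_5 = \alpha^{-1}$ such that $\psi_i^{-1}(B_i) = \psi_{i+1}^{-1}(B_i)$ for $i \leq 4$. The sets $T_i$ below approximate these five bases.

\begin{definition}\label{position} Let $\alpha \in \Gamma$, $\psi_0 = 1$ and $\psi_5 = \alpha^{-1}$. An \emph{$\alpha$-position} consists of small sets $T_0, \ldots, T_4 \subseteq F$ and elements $\psi_1, \ldots, \psi_4 \in \Gamma$ such that:
\begin{enumerate}[(a)]
\item $\psi_i(T_i) \cup \psi_{i+1}(T_i) \subseteq B_i$ for $0 \leq i \leq 4$ (so each $T_i$ is a partial basis);
\item $\gen{T_0} \supseteq \gen{T_1} \supseteq \gen{T_2} \subseteq \gen{T_3} \subseteq \gen{T_4}$;
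\item there is an admissible basis $T_2 \sqcup J \sqcup J'$ with $T_1 \subseteq \gen{T_2, J}$ and $T_3 \subseteq \gen{T_2, J'}$;
\item there is a finite $C \subseteq F$ with $T_0 \cup T_4 \subseteq \gen{T_2, C}$.
\end{enumerate}
An $\alpha$-position $(T^+_i, \psi^+_i)_i$ \emph{extends} $(T_i, \psi_i)_i$ if $T_i \subseteq T^+_i$ for $0 \leq i \leq 4$, and $\psi^+_i$ agrees with $\psi_i$ on $T_{i-1} \cup T_i$ for $1 \leq i \leq 4$.
\end{definition}

Condition (c) says that $T_1$ and $T_3$ are freely amalgamated over $T_2$. The heart of the matter is that it can be restored after each step.

\begin{lemma}\label{crucial_lemma} Let $(T_i, \psi_i)_i$ be an $\alpha$-position and $d \in F$. Then there is an $\alpha$-position $(T^+_i, \psi^+_i)_i$ extending it such that each $T^+_i - T_i$ is finite,
$$T_0 \cup T_4 \cup \{ d \} \subseteq \gen{T^+_2}, \quad \text{and} \quad d \in \psi^+_i(\gen{T^+_2}) \text{ for } 1 \leq i \leq 4.$$
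\end{lemma}

\begin{proof} Let $J, J'$ and $C$ be as in Definition \ref{position}. Since $T_1$ and $T_3$ are small, we may assume that $|J| = |J'| = \kappa$. For $1 \leq i \leq 4$, let $n(i)$ be the one of $i - 1, i$ which is nearer to $2$, and let $o(i)$ be the other one. Thus $(o(i), n(i))$ is successively $(0,1)$, $(1,2)$, $(3,2)$, $(4,3)$. By (b) we have $T_{n(i)} \subseteq \gen{T_{o(i)}}$, so we may change $\psi_i$ at will, provided that we keep its restriction to $T_{o(i)}$.

\smallskip

\noindent \emph{Step 1}. For $1 \leq i \leq 4$, choose a finite extension $I_i$ of $T_{n(i)}$ inside the basis $\psi_i^{-1}(B_{n(i)})$ such that $C \cup \{ \psi_i^{-1}(d) \} \subseteq \gen{I_i}$. Then choose a finite extension $O_i = T_{o(i)} \sqcup N_i$ of $T_{o(i)}$ inside the basis $\psi_i^{-1}(B_{o(i)})$ such that $I_i \subseteq \gen{O_i}$. By (b) and (d):
\begin{gather}
\label{eq1} \psi_i(I_i) \subseteq B_{n(i)}, \quad \psi_i(O_i) \subseteq B_{o(i)}, \quad d \in \psi_i(\gen{I_i}); \\
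\label{eq2} T_{n(i)} \subseteq I_i, \quad T_{o(i)} \subseteq \gen{I_i} \subseteq \gen{O_i}.
\end{gather}
We can move $N_i$ to any set $N$ of the same size for which $T_{o(i)} \sqcup N$ is a partial basis. Indeed, take $f \in \Gamma_{(T_{o(i)})}$ with $f(N_i) = N$, and replace $\psi_i, I_i, O_i$ by $\psi_i f^{-1}, f(I_i), f(O_i)$. This preserves (\ref{eq1}) and (\ref{eq2}).

\smallskip

\noindent \emph{Step 2}. Let $Z \subseteq X$ be a finite extension of $T_0$ with $C \cup \{ d \} \subseteq \gen{Z}$. All the sets $T_i$ lie in $\gen{Z}$. We move $N_1, \ldots, N_4$, in this order, so that:
$$N_1 \subseteq X, \quad N_2 \subseteq J, \quad N_3 \subseteq J', \quad N_4 \subseteq \alpha(X).$$
In each case we are choosing from $\kappa$ elements of some admissible basis $B$, and we choose $N_i$ so that $Z \cup N_1 \cup \cdots \cup N_{i-1} \subseteq \gen{B - N_i}$. By Lemma \ref{exchange}(2) these moves are allowed, and $Z \sqcup N_1 \sqcup \cdots \sqcup N_4$ is a partial basis. Notice that now $O_1 \subseteq X$ and $O_4 \subseteq \alpha(X)$. We claim that:
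\begin{equation}\label{eq3}
I_2 \cup I_3, \quad I_1 \cup O_2 \quad \text{and} \quad I_4 \cup O_3 \quad \text{are partial bases.}
\end{equation}
We have $T_2 \subseteq I_2 \subseteq \gen{O_2} \subseteq \gen{T_2, J}$ and $T_2 \subseteq I_3 \subseteq \gen{O_3} \subseteq \gen{T_2, J'}$. In the basis $T_2 \sqcup J \sqcup J'$, replace $T_2 \sqcup J$ by a substitute containing $I_2$, and then $T_2 \sqcup J'$ by a substitute containing $I_3$. The result contains $I_2 \cup I_3$. Next, $I_1 \cup O_2 = I_1 \cup N_2$ and $I_1 \subseteq \gen{Z, N_1}$, so Lemma \ref{exchange}(2) applies. Likewise $I_4 \cup O_3 = I_4 \cup N_3$ and $I_4 \subseteq \gen{Z, N_4}$.

\smallskip

\noindent \emph{Step 3}. We find an admissible basis $W \sqcup K_1 \sqcup \cdots \sqcup K_4$, with all five parts of size $\kappa$, such that:
\begin{equation}\label{eq4}
Z \cup I_1 \cup \cdots \cup I_4 \subseteq \gen{W}, \quad \text{and} \quad O_i \subseteq \gen{I_i, K_i} \text{ for } 1 \leq i \leq 4.
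\end{equation}
Start with such a decomposition in which $Z \subseteq W$ and $N_i \subseteq K_i$, and do the following for $i = 1, \ldots, 4$ in turn. By Lemma \ref{exchange}(1), replace $W$ by a substitute $T_{o(i)} \sqcup W'$. Since $I_i \subseteq \gen{T_{o(i)}, K_i}$, we can then replace $T_{o(i)} \sqcup K_i$ by a substitute $I_i \sqcup K'_i$. Take $I_i \sqcup W'$ as the new $W$ and $K'_i$ as the new $K_i$. Then $O_i \subseteq \gen{I_i, K_i}$. The new $\gen{W}$ contains $I_i$, and it contains the old $\gen{W}$ because $T_{o(i)} \subseteq \gen{I_i}$. After four rounds we have (\ref{eq4}).

\smallskip

\noindent \emph{Step 4}. We define the sets $T^+_i$. By (\ref{eq3}) and Lemma \ref{exchange}(1), we may assume that $I_2 \cup I_3 \subseteq W$. The finite set $C \cup (Z - T_0) \cup (I_1 - T_1) \cup (I_4 - T_3)$ lies in $\gen{W}$. Let $T^+_2 \subseteq W$ be a finite extension of $I_2 \cup I_3$ which generates a subalgebra containing it. By (b) and (d):
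\begin{equation}\label{eq5}
Z \cup I_1 \cup \cdots \cup I_4 \subseteq \gen{T^+_2}.
\end{equation}
Write $W = T^+_2 \sqcup W_1 \sqcup W_3$ with $|W_1| = |W_3| = \kappa$. By (\ref{eq4}) and (\ref{eq5}), the partial basis $I_1 \cup O_2$ lies in $\gen{T^+_2, W_1, K_2}$. So $T^+_2 \sqcup W_1 \sqcup K_2$ has a substitute containing $I_1 \cup O_2$. Inside this substitute choose a finite extension $T^+_1$ of $I_1 \cup O_2$ with $T^+_2 \subseteq \gen{T^+_1}$. This is possible because $T_2 \subseteq \gen{T_1}$ and $T^+_2 - T_2$ is finite. Symmetrically, inside a substitute for $T^+_2 \sqcup W_3 \sqcup K_3$ choose a finite extension $T^+_3$ of $I_4 \cup O_3$ with $T^+_2 \subseteq \gen{T^+_3}$. Finally, let $T^+_0 \subseteq X$ be a finite extension of $O_1$ with $T^+_1 \subseteq \gen{T^+_0}$, and let $T^+_4 \subseteq \alpha(X)$ be a finite extension of $O_4$ with $T^+_3 \subseteq \gen{T^+_4}$.

Each $T^+_i$ is a partial basis and a finite extension of $T_i$. The new sets satisfy (b) by construction, and (d) by (\ref{eq5}). They satisfy (c), as witnessed by the basis:
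$$T^+_2 \sqcup (W_1 \sqcup K_1 \sqcup K_2) \sqcup (W_3 \sqcup K_3 \sqcup K_4).$$

\smallskip

\noindent \emph{Step 5}. We define $\psi^+_i$ for $1 \leq i \leq 4$. By Step 4 we have $O_i \subseteq T^+_{o(i)}$ and $I_i \subseteq T^+_{n(i)}$, and $T^+_{n(i)} \sqcup K_i$ is contained in an admissible basis. Consider the finite sets:
$$U_i = T^+_{o(i)} - O_i \quad \text{and} \quad V_i = T^+_{n(i)} - I_i.$$
Clearly $O_i \sqcup U_i$ is a partial basis. Since $O_i \subseteq \gen{I_i, K_i}$, Lemma \ref{exchange}(2) shows that $O_i \sqcup V_i$ is a partial basis too. Now $B_{o(i)}$ and $B_{n(i)}$ are $X$ and $X'$ in some order. So Lemma \ref{rich} gives $f \in \Gamma$ fixing $\psi_i(O_i)$ pointwise such that $f\psi_i(U_i) \subseteq B_{o(i)}$ and $f\psi_i(V_i) \subseteq B_{n(i)}$. Let $\psi^+_i = f\psi_i$. It agrees with $\psi_i$ on $\gen{O_i}$, which contains $I_i$. Hence (a) follows from (\ref{eq1}), together with $T^+_0 \subseteq X$ and $T^+_4 \subseteq \alpha(X)$. The remaining assertions follow from (\ref{eq1}) and (\ref{eq5}).
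\end{proof}

\begin{proposition}\label{main_prop} Let $S \subseteq X$ and $S' \subseteq X'$ be small. Then there is a small $T$ with $S \subseteq T \subseteq X$ such that:
$$\Gamma_{(T)} \subseteq \Sigma_{(S)} \, \Sigma'_{(S')} \, \Sigma_{(S)} \, \Sigma'_{(S')} \, \Sigma_{(S)}.$$
If $S = S' = \emptyset$, then we can take $T = \emptyset$, and so $\Gamma = \Sigma \Sigma' \Sigma \Sigma' \Sigma$.
\end{proposition}

\begin{proof} Choose small sets $U, V, T$ with $S \subseteq U \subseteq T \subseteq X$, $S' \subseteq V \subseteq X'$ and $\gen{U} \subseteq \gen{V} \subseteq \gen{T}$. If $\kappa$ is uncountable, then by closing off in $\omega$ steps we arrange that $T = U$. If $S = S' = \emptyset$, then we take all three sets to be empty. Let $\rho \in \Sigma_{(U)}$ satisfy $T \cap \rho(T) = U$. Given $\gamma \in \Gamma_{(T)}$, let $\alpha = \rho\gamma$ and:
$$(T_0, \ldots, T_4) = (T, V, U, \rho(V), \rho(T)), \quad \psi_1 = \psi_2 = 1, \quad \psi_3 = \psi_4 = \rho^{-1}.$$
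This is an $\alpha$-position. Conditions (a) and (b) are immediate, (c) is witnessed by $X = U \sqcup (T - U) \sqcup (X - T)$, and (d) holds because either $T$ is finite or $T = U$.

Let $F = \{ d_\xi : \xi < \kappa \}$. Starting from this position, we define $\alpha$-positions $(T^\xi_i, \psi^\xi_i)_i$ for $\xi < \kappa$, each extending the earlier ones. We pass from $\xi$ to $\xi + 1$ by Lemma \ref{crucial_lemma} with $d = d_\xi$.

Let $\lambda \leq \kappa$ be a limit ordinal, and let $T^\lambda_i = \bigcup_{\xi < \lambda} T^\xi_i$. Since $T^\xi_0 \cup T^\xi_4 \subseteq \gen{T^{\xi+1}_2}$, the five sets $T^\lambda_i$ generate the same subalgebra $E$. By Fact \ref{free_fact}(3), each of them is a basis of $E$. For $1 \leq i \leq 4$, the restrictions of the maps $\psi^\xi_i$ to the subalgebras $\gen{T^\xi_{i-1}, T^\xi_i}$ form a chain. Their union is an embedding $e_i: E \rightarrow F$ which maps $T^\lambda_{i-1}$ into $B_{i-1}$ and $T^\lambda_i$ into $B_i$.

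Suppose first that $\lambda < \kappa$. Each step added finitely many elements, so the sets $T^\lambda_i$ are small. As $T^\lambda_0 \subseteq X$, the set $T^\lambda_i \sqcup (X - T^\lambda_0)$ is a basis of $F$. This basis is admissible. That is trivial if $|F/\theta| = 1$. Otherwise $\overline{T^\lambda_i}$ and $\overline{T^\lambda_0}$ are subsets of the basis $\overline{X}$ of $F/\theta$ which generate the same subalgebra, and so they are equal. Thus, for $1 \leq i \leq 4$, the map $e_i$ restricts to a bijection from $T^\lambda_i$ to another partial basis, and therefore $e_i$ extends to some $\psi^\lambda_i \in \Gamma$. Conditions (b)--(d) hold because all five sets generate $E$, so we have an $\alpha$-position.

Now let $\lambda = \kappa$. Then $E = F$ and each $e_i$ is onto, since every $d_\xi$ has been taken care of. Put $e_0 = 1$ and $e_5 = \alpha^{-1}$. For $0 \leq i \leq 4$, both $e_i(T^\kappa_i)$ and $e_{i+1}(T^\kappa_i)$ are subsets of $B_i$ which generate $F$, so both are equal to $B_i$. Hence $\sigma_i = e_i e_{i+1}^{-1}$ belongs to $Sym(B_i)$, and:
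$$\sigma_0 \sigma_1 \sigma_2 \sigma_3 \sigma_4 = e_0 e_5^{-1} = \alpha.$$
By the choice of the initial position, $\sigma_0$ and $\sigma_4$ fix $T$ pointwise, $\sigma_1$ and $\sigma_3$ fix $V$ pointwise, and $\sigma_2$ fixes $U$ pointwise. So $\gamma = (\rho^{-1}\sigma_0) \sigma_1 \sigma_2 \sigma_3 \sigma_4$ is a factorization of the required kind.
\end{proof}

We now drop the assumption $|F| = \kappa$. Theorem \ref{five} is part (1) of the next proposition.

\begin{proposition}\label{general_prop} Let $A \subseteq G$, and suppose that $|F| = \kappa$ or $|A| \leq \kappa$. Then $F$ has a basis $X'$ such that, for $\Sigma' = Sym(X')$:
\begin{enumerate}[(1)]
\item $A \subseteq \Sigma \Sigma' \Sigma \Sigma' \Sigma$;
\item $A \cap G_{(S)} \subseteq (\Sigma_{(S)} \Sigma'_{(S')})^4 \, \Sigma_{(S)}$ for all small $S \subseteq X$ and $S' \subseteq X'$.
\end{enumerate}
\end{proposition}

\begin{proof} Suppose first that $|F| = \kappa$, and apply Proposition \ref{main_prop} with $\theta = F \times F$. This gives (1). For (2), let $T$ be the set provided for $S$ and $S'$, and let $\alpha \in G_{(S)}$. Choose $N \subseteq X$ with $|N| = |T - S|$ and $T \cup \alpha(T) \subseteq \gen{X - N}$, and choose $\sigma \in \Sigma_{(S)}$ with $\sigma(T) = S \cup N$. By Lemma \ref{exchange}(2), $T \sqcup N$ and $\alpha(T) \sqcup N$ are partial bases. So some $\beta \in G_{(N)}$ agrees with $\alpha$ on $T$. Then $\beta$ fixes $\sigma(T)$ pointwise, and:
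$$\alpha = \beta \cdot \beta^{-1}\alpha \in \sigma G_{(T)} \sigma^{-1} \cdot G_{(T)} \subseteq (\Sigma_{(S)} \Sigma'_{(S')})^4 \, \Sigma_{(S)}.$$

Suppose now that $|A| \leq \kappa$. Choose a set $\tau$ of at most $\kappa$ operation symbols such that the closure $F_0$ of $X$ under the operations in $\tau$ contains $\alpha^{\pm 1}(X)$ for all $\alpha \in A$. Then $|F_0| = \kappa$, and $F_0$ is free on $X$ in the variety generated by the $\tau$-reducts of the members of $\mathcal{V}$. Every $f \in Aut(F_0)$ extends to a unique endomorphism $\hat{f}$ of $F$, namely the one which agrees with $f$ on $X$. The map $f \mapsto \hat{f}$ respects composition, so it embeds $Aut(F_0)$ into $G$, and its image contains $A$. Consequently every basis $Y$ of $F_0$ is a basis of $F$, and the embedding carries $Sym(Y) \leq Aut(F_0)$ to $Sym(Y) \leq G$. It remains to apply the first case to $F_0$.
\end{proof}

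\section{The Small Index Property for $Aut(F)$}

Theorem \ref{sip} now follows from the corresponding results for symmetric groups.

\begin{fact}[\cite{dnt}]\label{dnt_fact} Let $Y$ be a set of infinite cardinality $\kappa$ and $H \leq Sym(Y)$. Suppose that $H$ has index at most $\kappa$, or that $\kappa = \aleph_0$ and $H$ has index less than $2^{\aleph_0}$. Then $Sym(Y)_{(S)} \leq H$ for some $S \subseteq Y$ with $|S| < \kappa$.
\end{fact}

\begin{fact}[\cite{kechris}]\label{kr_fact} Every homomorphism from $Sym(\omega)$ to a separable topological group is continuous.
\end{fact}

\begin{proof}[Proof of Theorem \ref{sip}] Let $H \leq G$ satisfy the bound on the index. By Fact \ref{dnt_fact} there is a small $S \subseteq X$ with $\Sigma_{(S)} \leq H$. We show that $G_{(S)} \leq H$. Let $\alpha \in G_{(S)}$, and let $X'$ be given by Proposition \ref{general_prop} for $A = \{ \alpha \}$. By Fact \ref{dnt_fact} again, there is a small $S' \subseteq X'$ with $\Sigma'_{(S')} \leq H$. Then $\alpha \in H$, by Proposition \ref{general_prop}(2).

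Now let $\kappa = \aleph_0$, and let $\pi$ be a homomorphism from $G$ to a separable topological group. Given a neighbourhood $O$ of the identity in that group, choose a neighbourhood $O_1$ of the identity with $O_1^9 \subseteq O$. By Fact \ref{kr_fact} there is a finite $S \subseteq X$ with $\pi(\Sigma_{(S)}) \subseteq O_1$. For $\alpha \in G_{(S)}$, take $X'$ as before, and take a finite $S' \subseteq X'$ with $\pi(\Sigma'_{(S')}) \subseteq O_1$. Proposition \ref{general_prop}(2) gives $\pi(\alpha) \in O_1^9$. Thus $\pi(G_{(S)}) \subseteq O$, and $\pi$ is continuous.
\end{proof}

In \cite{hall_paper} the small index property is what makes the automorphisms of the automorphism group act on stabilizers. We obtain the same first step towards reconstruction, although we do not determine $Out(Aut(F))$ here.

\begin{corollary} Let $F_1$ and $F_2$ be countable free algebras of infinite rank, in any two non-trivial varieties. Then every isomorphism $Aut(F_1) \cong Aut(F_2)$ of abstract groups is a homeomorphism.
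\end{corollary}

\begin{proof} Both groups are separable, so Theorem \ref{sip} applies in both directions.
\end{proof}

\section{The Bergman Property for $Aut(F)$}

For Theorem \ref{bergman_th} we need the following two results.

\begin{fact}\label{bergman_fact} Let $Y$ be an infinite set.
\begin{enumerate}[(1)]
\item {\rm (\cite{macpherson_neumann})} $Sym(Y)$ is not the union of a chain of at most $|Y|$ proper subgroups.
\item {\rm (\cite{bergman})} $Sym(Y)$ has the Bergman property.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{bergman_th}] Let $U = U^{-1}$ be a generating set of $G$ containing $1$. For any basis $Y$, the group $Sym(Y)$ is the union of the chain of subgroups generated by the sets $U^n \cap Sym(Y)$, $n < \omega$. By Fact \ref{bergman_fact}(1) one of these sets generates $Sym(Y)$, and so by Fact \ref{bergman_fact}(2) we have $Sym(Y) \subseteq U^m$ for some $m$. Suppose that for every $n$ there is $\alpha_n \in G - U^n$. By Theorem \ref{five}, all the $\alpha_n$ lie in one product $\Sigma \Sigma' \Sigma \Sigma' \Sigma$. If $\Sigma \cup \Sigma' \subseteq U^m$, then $\alpha_{5m} \in U^{5m}$, a contradiction.

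Next, suppose that $G$ is the union of a chain $(H_j : j \in J)$ of proper subgroups, with $|J| \leq \kappa$, and choose $\alpha_j \in G - H_j$. Again all the $\alpha_j$ lie in one product $\Sigma \Sigma' \Sigma \Sigma' \Sigma$. By Fact \ref{bergman_fact}(1), some $H_j$ contains both $\Sigma$ and $\Sigma'$. Then $\alpha_j \in H_j$, a contradiction.
\end{proof}

\section{Normal Generation in $Aut(F)$}

It remains to prove Theorems \ref{perfect} and \ref{kernel}.

\begin{fact}\label{ore_fact} Let $Y$ be an infinite set.
\begin{enumerate}[(1)]
\item {\rm (\cite{ore})} Every element of $Sym(Y)$ is a commutator.
\item {\rm (\cite{baer})} $Sym(Y)$ is the normal closure of any permutation which moves $|Y|$ points.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{perfect}] Let $\alpha \in G$, and write $\alpha = \sigma_0 \sigma_1 \sigma_2 \sigma_3 \sigma_4$ as in Theorem \ref{five}. Then:
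$$\alpha = \sigma_0 \sigma_1 \sigma_0^{-1} \cdot (\sigma_0\sigma_2) \sigma_3 (\sigma_0\sigma_2)^{-1} \cdot \sigma_0 \sigma_2 \sigma_4.$$
Since $\Sigma'$ is conjugate to $\Sigma$, each of the three factors lies in a conjugate of $\Sigma$. By Fact \ref{ore_fact}, each of them is a commutator, and belongs to the normal closure of any given involution of $X$ without fixed points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}] We use Section 2 with the given $\theta$. Let $N$ be the kernel, so that $N \leq \Gamma$, and let $X'$ be the admissible basis of Lemma \ref{rich}. Both $X$ and $X'$ are mapped bijectively onto $\overline{X}$. So there is $g \in G$ sending each $x \in X$ to the element of $X'$ with the same image in $F/\theta$. Then $g \in N$ and $\Sigma' = g \Sigma g^{-1}$.

Let $\alpha \in N$. By Proposition \ref{main_prop} there are $\tau_0, \ldots, \tau_4 \in \Sigma$ such that:
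$$\alpha = \tau_0 \cdot g \tau_1 g^{-1} \cdot \tau_2 \cdot g \tau_3 g^{-1} \cdot \tau_4.$$
Putting $a_i = \tau_0 \cdots \tau_i$, we can rewrite this as:
$$\alpha = (a_0 g a_0^{-1}) (a_1 g^{-1} a_1^{-1}) (a_2 g a_2^{-1}) (a_3 g^{-1} a_3^{-1}) \, a_4.$$
It follows that $a_4 \in N \cap \Sigma$. But $\Sigma$ acts faithfully on $\overline{X}$, and so $a_4 = 1$.
\end{proof}

Taking for $F$ an absolutely free group, and for $F/\theta$ its abelianization, we get the answer to Problem 16.91 of \cite{kourovka}.

\begin{corollary} In the automorphism group of a free group of infinite rank, the group of IA-automorphisms is the normal closure of one of its elements.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{baer}
R. Baer.
\newblock \emph{Die Kompositionsreihe der Gruppe aller eineindeutigen Abbildungen einer unendlichen Menge auf sich}.
\newblock Studia Math. \textbf{5} (1934), 15--17.

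\bibitem{bergman}
G. M. Bergman.
\newblock \emph{Generating infinite symmetric groups}.
\newblock Bull. London Math. Soc. \textbf{38} (2006), 429--440.

\bibitem{bryant_evans}
R. M. Bryant and D. M. Evans.
\newblock \emph{The small index property for free groups and relatively free groups}.
\newblock J. London Math. Soc. (2) \textbf{55} (1997), 363--369.

\bibitem{br_algebras}
R. M. Bryant and V. A. Roman'kov.
\newblock \emph{The automorphism groups of relatively free algebras}.
\newblock J. Algebra \textbf{209} (1998), 713--723.

\bibitem{br_groups}
R. M. Bryant and V. A. Roman'kov.
\newblock \emph{Automorphism groups of relatively free groups}.
\newblock Math. Proc. Cambridge Philos. Soc. \textbf{127} (1999), 411--424.

\bibitem{dnt}
J. D. Dixon, P. M. Neumann and S. Thomas.
\newblock \emph{Subgroups of small index in infinite symmetric groups}.
\newblock Bull. London Math. Soc. \textbf{18} (1986), 580--586.

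\bibitem{evans}
D. M. Evans.
\newblock \emph{Subgroups of small index in infinite general linear groups}.
\newblock Bull. London Math. Soc. \textbf{18} (1986), 587--590.

\bibitem{hhls}
W. Hodges, I. Hodkinson, D. Lascar and S. Shelah.
\newblock \emph{The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph}.
\newblock J. London Math. Soc. (2) \textbf{48} (1993), 204--218.

\bibitem{kechris}
A. S. Kechris and C. Rosendal.
\newblock \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}.
\newblock Proc. London Math. Soc. (3) \textbf{94} (2007), 302--350.

\bibitem{kourovka}
E. I. Khukhro and V. D. Mazurov (eds.).
\newblock \emph{Unsolved Problems in Group Theory. The Kourovka Notebook}.
\newblock arXiv:1401.0300.

\bibitem{macpherson_neumann}
H. D. Macpherson and P. M. Neumann.
\newblock \emph{Subgroups of infinite symmetric groups}.
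\newblock J. London Math. Soc. (2) \textbf{42} (1990), 64--84.

\bibitem{ore}
O. Ore.
\newblock \emph{Some remarks on commutators}.
\newblock Proc. Amer. Math. Soc. \textbf{2} (1951), 307--314.

\bibitem{hall_paper}
G. Paolini and S. Shelah.
\newblock \emph{The automorphism group of Hall's universal group}.
\newblock Proc. Amer. Math. Soc. \textbf{146} (2018), 1439--1445.

\bibitem{tent_ziegler}
K. Tent and M. Ziegler.
\newblock \emph{On the isometry group of the Urysohn space}.
\newblock J. London Math. Soc. (2) \textbf{87} (2013), 289--303.

\bibitem{thomas}
S. Thomas.
\newblock \emph{The cofinalities of the infinite dimensional classical groups}.
\newblock J. Algebra \textbf{179} (1996), 704--719.

\bibitem{tolstykh_bergman}
V. Tolstykh.
\newblock \emph{On the Bergman property for the automorphism groups of relatively free groups}.
\newblock J. London Math. Soc. (2) \textbf{73} (2006), 669--680.

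\bibitem{tolstykh_sip}
V. Tolstykh.
\newblock \emph{The small index property for free nilpotent groups}.
\newblock Comm. Algebra \textbf{43} (2015).

\bibitem{truss}
J. K. Truss.
\newblock \emph{Infinite permutation groups II. Subgroups of small index}.
\newblock J. Algebra \textbf{120} (1989), 494--515.

\end{thebibliography}

\end{document}
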